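\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Clip}{\operatorname{Clip}}
\newcommand{\hub}{\operatorname{hub}}
\newcommand{\obj}{\operatorname{obj}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\hM}{\widehat M}
\newcommand{\hS}{\widehat\Sigma}

\title{Tight bounds for learning a Gaussian under halfspace truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute constant, the number of samples needed to learn a $d$-dimensional Gaussian that is observed only inside an unknown halfspace of mass at least $\alpha$. For total variation error $\eps$ and failure probability $\delta$, it is
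\[
\Theta\left(\frac{d^2+d\log^2(e/\alpha)+\log^3(e/\alpha)\log(1/\delta)}{\eps^2}\right).
\]
The lower bound holds even if the halfspace is known. The upper bound is attained in polynomial time, and for $\delta\ge e^{-5d}$ in the time needed to form the sample covariance. Liu, Sridharan, Steurer and Wiedmer had obtained, at constant confidence, $O(d^2\log^{14}(e/\alpha)/\eps^2)$ samples for $\alpha\le0.99$ and $O(d^2/\eps^4)$ samples otherwise.

Our algorithm uses the first three moments. Its analysis balances the difficulty of finding the truncation direction against the bias that this direction causes. It also rests on a new identity for the derivative of the skewness of a truncated normal variable.
\end{abstract}

\tableofcontents

\section{Introduction}
A sample is \emph{truncated} if the points outside some survival set are never recorded. Recovering a normal distribution from such a sample is a classical task of statistics; see \cite{PL08} and the book \cite{Coh91}. Its high-dimensional version asks for an efficient algorithm that learns $\cN(\mu,\Sigma)$ to total variation (TV) distance $\eps$ from samples conditioned on a set of mass $\alpha$.

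For a known set of constant mass, \cite{DGTZ18} achieved this with $\tilde O(d^2/\eps^2)$ samples, and \cite{KKT25} later improved the dependence on $\alpha$. For unknown sets of bounded Gaussian surface area, \cite{KTZ19,LMZ24} gave algorithms with runtime $d^{\mathrm{poly}(1/\eps)}$, the first of them for diagonal covariances. The paper \cite{LMZ24} also contains the first fully polynomial algorithm for an unknown halfspace.

The work closest to ours is by Liu, Sridharan, Steurer and Wiedmer \cite{LSSW26}. They showed that, for a halfspace, the parameters can be read off from the first three moments. Their algorithm runs in time $O(T(n,d))$, where $T(n,d)$ is the cost of computing $XX^\top$ for $X\in\R^{d\times n}$. It uses $d^2\,\mathrm{polylog}(1/\alpha)/\eps^2$ samples if $\alpha\le0.99$, where the exponent of the logarithm in their proof is $14$. If $\alpha>0.99$ it uses $O(d^2/\eps^4)$ samples, and they leave open whether this can be improved. Very recently, V\'ari-Kakas and Wiedmer \cite{VW26} gave an algorithm for all sets whose boundary lies in the zero set of a low-degree polynomial. For halfspaces their bound is $(d/\alpha)^{O(1)}/\eps^2$.

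Without truncation, $\Theta((d^2+\log(1/\delta))/\eps^2)$ samples are needed for success probability $1-\delta$. The bounds above are not shown to match this when $\alpha$ is close to $1$, and they do not identify the cost of small $\alpha$. We therefore ask:
\begin{center}
\emph{Exactly how many samples does halfspace truncation cost, and can a fast algorithm attain this number?}
\end{center}

\subsection{Main contributions}
Throughout, $L=\log(e/\alpha)$ and $\ell=\log(1/\delta)$. We settle the sample complexity in all four parameters.

\begin{theorem}[Informal, see Theorems \ref{thm:main} and \ref{thm:lower}]\label{thm:intro}
Let $d\ge1$, $\alpha\in(0,1)$, $0<\eps\le1/2000$ and $0<\delta\le1/8$. To learn $\cN(\mu,\Sigma)$ to TV-distance $\eps$ with probability $1-\delta$, from samples truncated to an unknown halfspace of mass at least $\alpha$,
\[
n=\Theta\left(\frac{d^2+dL^2+L^3\ell}{\eps^2}\right)
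\]
samples are necessary and sufficient. They are necessary even when the halfspace is known. They suffice for a deterministic polynomial-time algorithm, whose runtime is $O(T(n,d))$ if $\delta\ge e^{-5d}$.
\end{theorem}

The algorithm is given only the samples and $\delta$. At constant confidence, Theorem \ref{thm:intro} says that $O(d^2/\eps^2)$ samples suffice for all $\alpha\ge e^{-O(\sqrt d)}$, including $\alpha$ close to $1$, and that this range cannot be enlarged. Table \ref{tab} compares the known bounds.

\begin{table}[ht]
\centering
\caption{Sample complexity under halfspace truncation, at constant confidence}\label{tab}
\smallskip\small
\begin{tabular}{|l|c|c|c|}\hline
Paper & Halfspace & Mass & Samples\\\hline
\cite{DGTZ18} & known & $\alpha\ge\Omega(1)$ & $\tilde O(d^2/\eps^2)$\\
\cite{LMZ24} & unknown & $\alpha\ge\Omega(1)$ & $\mathrm{poly}(d/\eps)$\\
\cite{LSSW26} & unknown & $\alpha\le0.99$ & $O(d^2L^{14}/\eps^2)$\\
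\cite{LSSW26} & unknown & $\alpha>0.99$ & $O(d^2/\eps^4)$\\
\cite{VW26} & unknown & any & $(d/\alpha)^{O(1)}/\eps^2$\\\hline
This work & known or unknown & any & $\Theta((d^2+dL^2+L^3)/\eps^2)$\\\hline
\end{tabular}
\end{table}

\paragraph{The leading constant.}
In high dimension, truncation does not even cost a constant factor. The sample covariance of $n\ge d^2$ \emph{untruncated} samples has relative Frobenius error $(1+o(1))\,d/\sqrt n$, and we match this.

\begin{theorem}[Informal, see Theorem \ref{thm:sharp}]
Fix $\nu>0$. Let $d\to\infty$ with $L=o(\sqrt d)$ and $n\ge C_\nu d^2$. In time $O(T(n,d))$ one can compute estimates that satisfy, with probability $0.99$,
\[
\|\Sigma^{-1/2}\hS\Sigma^{-1/2}-I\|_F\le(1+\nu+o(1))\frac d{\sqrt n},\qquad
\|\Sigma^{-1/2}(\hat\mu-\mu)\|=o\Big(\frac d{\sqrt n}\Big).
\]
\end{theorem}

For $\delta<e^{-5d}$ our algorithm solves a semidefinite program. We do not know whether time $O(T(n,d))$ is possible there with the optimal number of samples.

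\paragraph{Techniques and comparison to prior work.}
We keep the plan of \cite{LSSW26}: find the truncation direction from the third moment, invert a one-dimensional skewness function, and apply rank-one corrections to the sample mean and covariance. We estimate the direction and the skewness differently, and we track the errors in the geometry of the target Gaussian. The monotonicity of the skewness is proved in \cite{LSSW26} with computer assistance. We obtain it, together with the slope bound that we need, from an identity that can be checked by hand. Our proofs do not rely on results of \cite{LSSW26}.

\subsection{Related work}
\paragraph{Third moments.}
Our initial direction is the skewness vector of M\'ori, Rohatgi and Sz\'ekely \cite{MRS94}. Following such a partial trace by power iteration was proposed for tensor PCA in \cite{ADGM17}. For very small $\delta$ we use tensor unfolding \cite{MR14} instead.

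\paragraph{Stein identities.}
Integration by parts against test functions that vanish on the boundary is the basis of \cite{FGS25} and \cite{VW26}. We use it in dimension one.

\paragraph{High-confidence estimation.}
Clipping to obtain sub-Gaussian deviations is a standard device; see e.g.\ \cite{CG17}. The spectral reweighting in Section \ref{sec:conf}, and its analysis by duality and Gaussian rounding, adapt ideas from robust and heavy-tailed mean estimation \cite{DL22,DKP20,HLZ20}.

\section{Technical overview}
After an affine change of coordinates, a sample has the form $X=\xi u+G$. Here $u$ is a unit vector, $G$ is standard Gaussian on $u^\perp$, and $\xi$ is a truncated normal variable with mean $0$, variance $1$ and skewness $s\in[0,2)$. The Gaussian that we want is
\[
\cN\big(-a(s)u,\ I+b(s)uu^\top\big)
\]
for two explicit functions $a,b$. They are $O(s)$ under mild truncation and of order $L$ under severe truncation. The sample mean and covariance account for the term $d^2/\eps^2$, so it remains to estimate $u$ and $s$.

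\paragraph{Mild truncation.}
The third moment is $su^{\otimes3}$, so $u$ is hard to find when $s$ is small. But an error $\eta$ in $u$ then changes the output by only $O(s\eta)$. We achieve $s\eta\lesssim d/\sqrt n$ at constant confidence, whatever the value of $s$. This removes the $\eps^{-4}$.

\paragraph{Severe truncation.}
Now an error $\eta$ in $u$ costs $L\eta$. One step of power iteration on fresh samples gives $\eta\lesssim\sqrt{d/n}$, which explains the term $dL^2$. An error in $s$ is amplified by $L^2$, but only along $u$, where the target has standard deviation of order $\sqrt L$. This explains the term $L^3\ell$. We estimate $s$ as the skewness of a single projection of the data. The error in the direction then enters only quadratically.

\paragraph{Lower bound.}
The data lie within about $L^{-1/2}$ standard deviations of the boundary, while the mean of the Gaussian is about $L^{1/2}$ standard deviations away. A learner must extrapolate over this distance. Extrapolating $d-1$ regression lines costs $dL^2$, and extrapolating the curvature of the log-density costs $L^3\ell$.

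\paragraph{Organization.}
Section \ref{sec:prelim} lists standard facts, and Section \ref{sec:prop} studies the truncated distribution. Section \ref{sec:main} proves the upper bounds, except for the subroutine for very small $\delta$, which is in Section \ref{sec:conf}. Section \ref{sec:lower} proves the lower bound. Appendix \ref{app} contains two concentration arguments.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|\cdot\|_F$ for the Frobenius norm. The sub-exponential and sub-Gaussian norms are $\|\cdot\|_{\psi_1}$ and $\|\cdot\|_{\psi_2}$. The symbols $C$ and $\lesssim$ stand for absolute constants. The standard normal density and distribution function are $\varphi$ and $\Phi$.

``With high probability'' (w.h.p.) means with probability at least $1-\delta/10$. Since $\delta\le1/8$, replacing $\delta$ by a constant fraction of it changes $\ell$ by a constant factor. Runtimes count arithmetic operations, including square roots and evaluations of $\varphi$ and $\Phi$.

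\subsection{Standard facts}
\begin{fact}[{\cite[Theorems 1.1 and 1.3]{DMR18}} and Pinsker's inequality]\label{f:tv}
Let $\Sigma,\Sigma'\succ0$ and $\Delta=\|\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}\|_F$. Then
\[
\TV(\cN(\mu,\Sigma),\cN(\mu',\Sigma'))\le\tfrac12\|\Sigma^{-1/2}(\mu'-\mu)\|+\tfrac32\Delta .
\]
If $\mu=\mu'$, this distance is at least $\min\{1,\Delta\}/100$. In dimension one it is at least $\min\{1,|\mu-\mu'|/\sqrt\Sigma\}/5$.
\end{fact}

\begin{fact}[Bernstein's inequality, {\cite[Theorem 2.10]{BLM13}}]\label{f:bern}
If $\E|Y|^j\le j!\,\sigma^2R^{j-2}$ for all integers $j\ge2$, then with probability $1-2e^{-t}$ the average of $N$ independent copies of $Y$ is within $C(\sigma\sqrt{t/N}+Rt/N)$ of $\E Y$.
\end{fact}

\begin{fact}[{\cite[Chapter 4]{Ver18}}]\label{f:net}
The unit sphere of $\R^p$ has a $1/4$-net of size at most $9^p$. The unit ball lies in twice the convex hull of this net. For a matrix $A$, we have $\|A\|\le2\max h^\top Ah'$, where $h,h'$ range over two such nets.
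\end{fact}

\begin{fact}[\cite{LV07,Ver18}]\label{f:lc}
A log-concave real random variable with mean $0$ and variance $1$ has density at most $1$ and $\psi_1$-norm $O(1)$. For a standard Gaussian vector $G$, we have $\|G^\top BG-\tr B\|_{\psi_1}\lesssim\|B\|_F$.
\end{fact}

We also use the Mills ratio bound $\varphi(t)/\Phi(-t)\le t+1/t$ and the tail bound $\Phi(-t)\le e^{-t^2/2}$, both for $t>0$.

\section{Properties of halfspace truncated Gaussians}\label{sec:prop}
\subsection{The skewness in one dimension}
For $\gamma\in\R$, let $V$ be $\cN(\gamma,1)$ conditioned on $[0,\infty)$, a set of mass $\alpha=\Phi(\gamma)$. The density of $V$ is proportional to $e^{\gamma v-v^2/2}$. This is an exponential family in $\gamma$, so the cumulants $\kappa_j$ of $V$ satisfy $\kappa_j'=\kappa_{j+1}$. We have $\kappa_1=\gamma+\lambda$ with $\lambda=\varphi(\gamma)/\Phi(\gamma)$. Define
\[
\xi=\frac{V-\kappa_1}{\sqrt{\kappa_2}},\quad s=\E\xi^3=\frac{\kappa_3}{\kappa_2^{3/2}},\quad
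a=\frac{\lambda}{\sqrt{\kappa_2}},\quad c=\frac{\kappa_1}{\sqrt{\kappa_2}},\quad \Lambda=\frac1{\kappa_2},\quad b=\Lambda-1.
\]
The density of $\xi$ is proportional to $e^{-\kappa_2(x+a)^2/2}$ on $[-c,\infty)$. Integration by parts gives, for polynomials $f$,
\begin{equation}\label{eq:stein}
\E f'(\xi)=\kappa_2\,\E[(\xi+a)f(\xi)]\qquad\text{whenever }f(-c)=0 .
\end{equation}
The choices $f=x+c$ and $f=x(x+c)$ yield $\Lambda=1+ac$ and $\Lambda c=s+a+c$. Hence
\begin{equation}\label{eq:abc}
b=ac,\qquad s=a(c^2-1).
\end{equation}
In particular $b>0$, so $\kappa_2<1$ for all $\gamma$. As $\kappa_2$ is the second derivative of the log-partition function, $\E e^{t(V-\kappa_1)}\le e^{t^2/2}$ for all $t$. Together with Fact \ref{f:lc}, this shows
\begin{equation}\label{eq:tails}
\|\xi\|_{\psi_1}\lesssim1,\qquad\|\xi\|_{\psi_2}^2\lesssim\Lambda .
\end{equation}

The next lemma controls the inversion of the skewness.

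\begin{lemma}\label{lem:skew}
The map $\gamma\mapsto s$ is a decreasing bijection from $\R$ to $(0,2)$, and $\gamma\mapsto\kappa_2$ is increasing. For each $\gamma$ there is a monic quadratic $\bar q$ with
\[
-\frac{ds}{d\kappa_2}=\frac12\,\E\big[(\xi+c)\,\bar q(\xi)^2\big]\gtrsim1 .
\]
\end{lemma}

\begin{proof}
As $\gamma\to\infty$, the variable $V-\gamma$ converges to $\cN(0,1)$ with all moments, so $s\to0$ and $\kappa_2\to1$. As $\gamma\to-\infty$, the variable $|\gamma|V$ converges in the same way to a standard exponential, so $s\to2$.

For fixed $V$ we have $\partial_\gamma\xi=-\sqrt{\kappa_2}\,(1+s\xi/2)$. The score of the family is $V-\kappa_1=\sqrt{\kappa_2}\,\xi$. So for a fixed polynomial $f$,
\[
\frac{d}{d\gamma}\E f(\xi)=\sqrt{\kappa_2}\,\mathcal Df,\qquad\text{where}\quad
\mathcal Df=\E\big[\xi f(\xi)-(1+s\xi/2)f'(\xi)\big].
\]
The functional $\mathcal D$ vanishes on $1,x,x^2$, and $s'=\sqrt{\kappa_2}\,\mathcal D(x^3)$. If $f(-c)=0$, then \eqref{eq:stein} applied to $(1+sx/2)f$ gives
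\[
\mathcal Df=-\E[f(\xi)q(\xi)],\qquad\text{where}\quad q(x)=\kappa_2(x+a)(1+sx/2)-s/2-x .
\]
Take $f=(x+c)q$. Its cubic coefficient is $\kappa_2s/2$, so
\begin{equation}\label{eq:key}
\frac{\kappa_2s}2\,\mathcal D(x^3)=-\E\big[(\xi+c)q(\xi)^2\big].
\end{equation}
If $s=0$, then $q=(\kappa_2-1)x+\kappa_2a$ is not the zero polynomial, and the right side of \eqref{eq:key} is negative. This is a contradiction. Thus $s$ never vanishes. By continuity $s>0$, and $\kappa_2'=\kappa_3>0$.

Now write $q=(\kappa_2s/2)\bar q$. Then \eqref{eq:key} becomes $-s'=\frac12\kappa_3\E[(\xi+c)\bar q(\xi)^2]$, which is the claimed identity. The monic quintic $(x+c)\bar q(x)^2$ is nonnegative on the support of $\xi$ and has at most three distinct complex roots. The density of $\xi$ is at most $1$. So with probability at least $1/2$, $\xi$ is at distance at least $1/12$ from all the roots. The expectation is therefore at least $12^{-5}/2$.
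\end{proof}

We may thus regard $a,b,\Lambda$ as functions of $s$. We include the untruncated case $\gamma=\infty$ by setting $a=b=s=0$ and $\xi\sim\cN(0,1)$.

\begin{lemma}\label{lem:stab}
\begin{enumerate}
\item We have $0\le a\le b\lesssim s\Lambda$ and $\Lambda\lesssim L$. If $s\le1$, then $\Lambda\lesssim1$.
\item There is an absolute constant $c_0>0$ such that every $\hat s\in[0,2)$ with $|\hat s-s|\le c_0/\Lambda$ satisfies $\Lambda(\hat s)\le2\Lambda$ and $|a(\hat s)-a|+|b(\hat s)-b|\lesssim\Lambda^2|\hat s-s|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume $s>0$. By \eqref{eq:abc}, $c>1$ and so $a\le b$. If $c^2\ge2$, then $b/s=c/(c^2-1)\le\sqrt2$. Otherwise $\gamma\le\kappa_1\le c<2$. Then $s$ is at least its value at $\gamma=2$, and $b\le\Lambda\lesssim s\Lambda$.

By monotonicity, $\Lambda\lesssim1$ if $s\le1$ or if $\gamma\ge-1$. For $\gamma=-t<-1$, the density of $V$ is at most $\lambda\le2t$. Hence $\kappa_2\gtrsim t^{-2}$, and $t^2\le2L$.

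(2) We have $\lambda'=\kappa_2-1=-b\kappa_2$, so $a'=-\sqrt{\kappa_2}\,(b+as/2)$. Dividing by $\kappa_2'=s\kappa_2^{3/2}$ and using (1),
\[
\Big|\frac{da}{d\kappa_2}\Big|=\Lambda\Big(\frac bs+\frac a2\Big)\lesssim\Lambda^2,\qquad\Big|\frac{db}{d\kappa_2}\Big|=\Lambda^2 .
\]
By Lemma \ref{lem:skew}, $\kappa_2$ is an $O(1)$-Lipschitz function of $s$. For small $c_0$ it therefore stays above $1/(2\Lambda)$ between $s$ and $\hat s$. Integrating the two derivative bounds completes the proof.
\end{proof}

\subsection{Canonical coordinates}
Let $X$ follow $\cN(\mu,\Sigma)$ truncated to a halfspace of mass $\alpha=\Phi(\gamma)$. An invertible affine map takes the Gaussian to $\cN(\gamma e_1,I)$ and the halfspace to $\{x_1\ge0\}$. Next apply $x_1\mapsto(x_1-\kappa_1)/\sqrt{\kappa_2}$. In the resulting \emph{canonical coordinates}, with $u=e_1$,
\begin{equation}\label{eq:canon}
X=\xi u+G,\qquad\mu=-au,\qquad\Sigma=I+buu^\top ,
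\end{equation}
where $G$ is standard Gaussian on $u^\perp$ and independent of $\xi$. This is a form of the moment formulas of \cite{LSSW26}. It also holds without truncation.

To avoid centering by an estimated mean, we combine three independent samples into
\begin{equation}\label{eq:Z}
Z=(2X-X'-X'')/\sqrt6 .
\end{equation}
Then $Z=\zeta u+G$, where $G$ is again standard Gaussian on $u^\perp$ and independent of $\zeta$. The variable $\zeta$ has mean $0$, variance $1$ and third moment $s/\sqrt6$, and it satisfies \eqref{eq:tails}. In particular $\|\ip{h,Z}\|_{\psi_1}\lesssim\|h\|$ for all $h$.

\begin{lemma}\label{lem:quad}
For every matrix $B$ and every $t\in\R$,
\[
\E[(Z^\top BZ-t)Z]=\frac s{\sqrt6}(u^\top Bu)\,u .
\]
Moreover $|Z^\top BZ-\tr B|\le\|B\|_F(2\zeta^2+\Gamma_B)$ for a variable $\Gamma_B\ge0$ with $\|\Gamma_B\|_{\psi_1}\lesssim1$.
\end{lemma}

\begin{proof}
The first claim holds because $\E Z=0$ and $\E Z^{\otimes3}=su^{\otimes3}/\sqrt6$. For the second, we may take $B$ symmetric with $\|B\|_F\le1$. Then
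\[
Z^\top BZ-\tr B=B_{11}(\zeta^2-1)+2\zeta\ip{Bu,G}+(G^\top BG-\E G^\top BG).
\]
Bound the middle term by $\zeta^2+\ip{Bu,G}^2$ and apply Fact \ref{f:lc}.
\end{proof}

\subsection{Concentration}
Given $N$ i.i.d.\ copies $(q_i,Y_i)$ of a pair $(q,Y)\in\R\times\R^p$, and $\sigma>0$, define
\[
\Clip_\sigma[q,Y]=\frac1N\sum_{i=1}^N\max\{-Q,\min\{q_i,Q\}\}\,Y_i,\qquad Q=\sigma\sqrt{\frac N{p+\ell}} .
\]
The following two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:clip}
Suppose $N\ge p+\ell$, $(\E q^6)^{1/6}\lesssim\sigma$, and $\|\ip{h,Y}\|_{\psi_1}\lesssim1$ for all unit $h$. Let $e=\Clip_\sigma[q,Y]-\E[qY]$. Then w.h.p.\ $\|e\|\lesssim\sigma\sqrt{(p+\ell)/N}$. For each fixed unit $h$, w.h.p.\ $|\ip{h,e}|\lesssim\sigma(\sqrt{\ell/N}+(p+\ell)/N)$.
\end{lemma}

\begin{lemma}\label{lem:cov}
Let $\hat m,\hM$ be the sample mean and covariance of $n_0\ge d^2+L^2\ell$ samples from \eqref{eq:canon}. Let $S=\frac1{n_0}\sum_iG_iG_i^\top$ and $D=\|S-(I-uu^\top)\|_F$. Then w.h.p.
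\[
\|\hat m\|+\|\hM-I\|\lesssim\sqrt{\frac{d+\ell}{n_0}},\qquad
\|\hM-I\|_F\le D+C\sqrt{\frac{d+\ell}{n_0}}\lesssim\sqrt{\frac{d^2+\ell}{n_0}} .
\]
Moreover $\E D^2=d(d-1)/n_0$ and $\operatorname{Var}D\le8/n_0$.
\end{lemma}

\section{Proof of the main result}\label{sec:main}
\begin{theorem}[Upper bound in Theorem \ref{thm:intro}]\label{thm:main}
Let $\Sigma\succ0$, and let $H$ be a halfspace, or all of $\R^d$, with mass $\alpha$ under $\cN(\mu,\Sigma)$. Given $\delta\in(0,1/8]$ and $n$ samples from $\cN(\mu,\Sigma)$ truncated to $H$, Algorithm 1 with $\nu=1/2$ returns $\hat\mu,\hS$ such that, with probability at least $1-\delta$,
\[
\TV\big(\cN(\hat\mu,\hS),\cN(\mu,\Sigma)\big)\le C\sqrt{\frac{d^2+dL^2+L^3\ell}n}.
\]
The runtime is $O(T(n,d))$ if $\ell\le5d$, and polynomial in $n$ and $d$ otherwise.
\end{theorem}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 1.} \emph{Input:} $n$ samples, $\delta$, and a splitting parameter $\nu\in(0,1/2]$.
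\begin{enumerate}\setlength{\itemsep}{1pt}
\item Let $N=\lfloor\nu n/9\rfloor$. Use $9N$ samples to form three batches of $N$ copies of $Z$, as in \eqref{eq:Z}. Let $\hat m,\hM$ be the sample mean and covariance of the other $n_0=n-9N$ samples. Write $\|x\|_*=(x^\top\hM^{-1}x)^{1/2}$.
\item \emph{Warm start (batch 1).} If $\ell\le5d$, let $y=\Clip_{\sqrt d}[\,\|Z\|_*^2-d,\ Z\,]$ and $v=\hM^{-1}y/\|y\|_*$. Otherwise compute $v$ by Algorithm 2 in Section \ref{sec:conf}.
\item \emph{Power step (batch 2).} Let $z=\Clip_1[\ip{v,Z}^2,Z]$, $\hat u=z/\|z\|_*$ and $\hat w=\hM^{-1}\hat u$.
\item \emph{Skewness (batch 3).} With $W=\ip{\hat w,Z}$, let $\hat s$ be the point of $[0,2-1/n]$ closest to $\sqrt6\,\Clip_1[W^2,W]/\Clip_1[W,W]^{3/2}$.
\item Return $\hat\mu=\hat m-a(\hat s)\hat u$ and $\hS=\hM+b(\hat s)\hat u\hat u^\top$.
\end{enumerate}
\end{minipage}}
\end{center}

The bound is vacuous unless
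\begin{equation}\label{eq:size}
N\ge C_1(d^2+dL^2+L^3\ell)
\end{equation}
for a large absolute constant $C_1$, so we assume \eqref{eq:size}. (If $n<\max\{18,d^2\}$, the algorithm may return anything.) All quantities that we invert or normalize are almost surely nondegenerate.

Under an invertible map $x\mapsto Ax+t$, the vectors $Z,y,z,\hat u$ are multiplied by $A$, the vectors $v,\hat w$ are multiplied by $A^{-\top}$, and $\hat s$ is unchanged. So the algorithm is affine equivariant, and we may analyze it in canonical coordinates. Put
\[
r=\sqrt{(d+\ell)/N}.
\]
We condition on the event of Lemma \ref{lem:cov}. Since $n_0\ge N$, it gives $\|\hM-I\|\lesssim r$ and $\|\hM-I\|_F\le1/100$. When we analyze a batch, we also condition on the earlier batches.

The next three subsections treat the direction, the skewness and the final correction.

\subsection{Recovering the direction}
In both branches of step 2 we have $v^\top\hM v=1$, so $\|v\|\le1.01$. Let $\rho=|\ip{v,u}|$.

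\begin{lemma}\label{lem:warm}
There is an absolute constant $C_*$ such that, if $s\ge s_*:=C_*\sqrt{(d^2+L\ell)/N}$, then w.h.p.\ $\rho\ge1/2$.
\end{lemma}

\begin{proof}
The case $\ell>5d$ is Lemma \ref{lem:sdp}. Let $\ell\le5d$ and $B=\hM^{-1}$. Then $\|B\|_F\le2\sqrt d$ and $|\tr B-d|\le\sqrt d\,\|B-I\|_F\le\sqrt d$. By Lemma \ref{lem:quad}, the multiplier $q=Z^\top BZ-d$ has $(\E q^6)^{1/6}\lesssim\sqrt d$. Lemmas \ref{lem:quad} and \ref{lem:clip} now give, w.h.p.,
\begin{equation}\label{eq:y}
y=\frac s{\sqrt6}(u^\top\hM^{-1}u)\,u+e,\qquad\|e\|\lesssim\sqrt d\,r\lesssim\frac d{\sqrt N}.
\end{equation}
For large $C_*$, the vector $y/\|y\|$ is within $1/10$ of $u$. Hence $\rho\ge1/2$.
\end{proof}

We measure the error after the power step by
\[
\eta=\|\hat u-u\|+\big\|\hat w/\|\hat w\|-u\big\|\le5 .
\]
The following bound holds whether or not the warm start succeeded.

\begin{lemma}\label{lem:power}
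W.h.p.\ $s\eta\lesssim\Delta:=\min\{s,\ r/\rho^2\}$.
\end{lemma}

\begin{proof}
The bound by $s$ is immediate, so assume $s\rho>0$. By Lemmas \ref{lem:quad} and \ref{lem:clip}, w.h.p.\ $\|z-s\rho^2u/\sqrt6\|\lesssim r$. For nonzero $x,x'$ we have $\|x/\|x\|-x'/\|x'\|\|\le2\|x-x'\|/\|x'\|$. Hence $\|z/\|z\|-u\|\lesssim r/(s\rho^2)$. Since $\|\hM-I\|\lesssim r$, both $\hat u$ and $\hat w/\|\hat w\|$ are within $O(r)$ of $z/\|z\|$. Finally $sr\lesssim r/\rho^2$, because $s<2$ and $\rho\le1.01$.
\end{proof}

\subsection{Recovering the skewness}
\begin{lemma}\label{lem:shat}
W.h.p.\ $|\hat s-s|\lesssim\sqrt{\ell/N}+s\eta^2$.
\end{lemma}

\begin{proof}
We have $\|\hat w\|\in[0.9,1.1]$, $\E W^2=\|\hat w\|^2$ and $\E W^3=s\ip{\hat w,u}^3/\sqrt6$. Thus
\[
\sqrt6\,\E W^3/(\E W^2)^{3/2}=s\chi^3,\qquad\text{where }\chi=\ip{\hat w/\|\hat w\|,u}.
\]
By Lemma \ref{lem:clip} with $p=1$, both moments are estimated within $O(\sqrt{\ell/N})$, and hence so is this ratio. Next, $0\le1-\chi^3\le3(1-\chi)\le\frac32\eta^2$. The projection onto $[0,2-1/n]$ increases the error by at most $1/n$.
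\end{proof}

\subsection{Direction and skewness determine the parameters}
\begin{lemma}\label{lem:param}
Let $\mathcal R=\Lambda\Delta+\Lambda^{3/2}\sqrt{\ell/N}$. Suppose that $\mathcal R$ is at most a small absolute constant and that the conclusions of Lemmas \ref{lem:power} and \ref{lem:shat} hold. Then
\[
\|\Sigma^{-1/2}(\hat\mu-\mu)\|\le\|\hat m\|+C\mathcal R,\qquad
\|\Sigma^{-1/2}(\hS-\Sigma)\Sigma^{-1/2}\|_F\le\|\hM-I\|_F+C\mathcal R .
\]
\end{lemma}

\begin{proof}
First, $\sqrt\Lambda\,\eta\lesssim1$. Indeed, if $s\le1$ both factors are bounded, and if $s>1$ then $\sqrt\Lambda\,\eta\le\Lambda s\eta\lesssim\mathcal R$. Therefore
\[
\Lambda^{3/2}|\hat s-s|\lesssim\Lambda^{3/2}\sqrt{\ell/N}+(\Lambda s\eta)(\sqrt\Lambda\,\eta)\lesssim\mathcal R .
\]
So Lemma \ref{lem:stab}(2) applies. With $\hat a=a(\hat s)$ and $\hat b=b(\hat s)$, it gives
\begin{equation}\label{eq:along}
|\hat a-a|+|\hat b-b|\lesssim\sqrt\Lambda\,\mathcal R .
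\end{equation}
Also $\hat s\lesssim s+\sqrt{\ell/N}$, and Lemma \ref{lem:stab} gives $\hat a\le\hat b\lesssim\hat s\Lambda$. Hence
\begin{equation}\label{eq:across}
\hat a\eta\le\hat b\eta\lesssim\Lambda s\eta+\Lambda\sqrt{\ell/N}\lesssim\mathcal R .
\end{equation}
By \eqref{eq:canon},
\begin{align*}
\hat\mu-\mu&=\hat m-(\hat a-a)u-\hat a(\hat u-u),\\
\hS-\Sigma&=(\hM-I)+(\hat b-b)uu^\top+\hat b(\hat u\hat u^\top-uu^\top).
\end{align*}
We have $\|\Sigma^{-1/2}\|\le1$ and $\|\Sigma^{-1/2}u\|=\Lambda^{-1/2}$. After rescaling, the middle terms are thus $O(\mathcal R)$ by \eqref{eq:along}. The last terms are $O(\mathcal R)$ by \eqref{eq:across} and $\|\hat u\hat u^\top-uu^\top\|_F\lesssim\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
The events of Lemmas \ref{lem:cov}, \ref{lem:warm}, \ref{lem:power} and \ref{lem:shat} hold together with probability at least $1-\delta$. By \eqref{eq:size}, $s_*\le1$.

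\textbf{Case (i): $s<s_*$.} Then $\Lambda\lesssim1$, so $\Lambda\Delta\lesssim s_*$.

\textbf{Case (ii): $s\ge s_*$.} Then $\rho\ge1/2$, so $\Lambda\Delta\lesssim Lr$.

In both cases
\[
\mathcal R\lesssim s_*+Lr+L^{3/2}\sqrt{\ell/N}\lesssim\sqrt{(d^2+dL^2+L^3\ell)/N},
\]
which is small by \eqref{eq:size}. The error bound follows from Lemmas \ref{lem:param} and \ref{lem:cov} and Fact \ref{f:tv}.

\textbf{Runtime.} Forming $\hM$ takes time $O(T(n,d))$, and inverting it takes $O(d^3)\le O(nd)$. The numbers $\|Z_i\|_*^2$ are obtained from the product $\hM^{-1}\mathbf Z$, where $\mathbf Z$ has columns $Z_i$. This product is the gradient of $\mathbf Z\mapsto\frac12\ip{\hM^{-1},\mathbf Z\mathbf Z^\top}$. By the Baur--Strassen theorem \cite{BS83}, a gradient costs at most a constant times as many operations as the function, so it also takes time $O(T(n,d))$. Apart from Algorithm 2, everything else takes time $O(nd)\le O(T(n,d))$.
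\end{proof}

\begin{remark}
Step 5 does not need an exact inverse. The quantities $a,b,s$ are explicit functions of $\gamma$, by $\kappa_2=1-\lambda\kappa_1$ and \eqref{eq:abc}. We have $|s'|=\sqrt{\kappa_2}\,|\mathcal D(x^3)|\lesssim1$. The true $\gamma$ is at least $-n$, and at $\gamma=n$ we have $s\le ac^2\lesssim1/n$. So $O(\log n)$ bisection steps on $[-n,n]$ find a value of $\gamma$ whose skewness is within $|\hat s-s|+O(1/n)$ of $s$. Lemma \ref{lem:shat} absorbs the extra error.
\end{remark}

\subsection{The leading constant}
\begin{theorem}\label{thm:sharp}
Fix $\nu\in(0,1/2]$ and $\delta\in(0,1/8]$. There is a constant $C_{\nu,\delta}$ such that the following holds for $d\ge\ell/5$ and $n\ge C_{\nu,\delta}(d^2+dL^2+L^3)$. Let $J=d^{5/6}+\sqrt d\,L+L^{3/2}$. With probability at least $1-\delta$, the output of Algorithm 1 satisfies
\[
\|\Sigma^{-1/2}(\hat\mu-\mu)\|\le\frac{C_{\nu,\delta}J}{\sqrt n},\qquad
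\|\Sigma^{-1/2}\hS\Sigma^{-1/2}-I\|_F\le\frac{(1+\nu)d+C_{\nu,\delta}J}{\sqrt n}.
\]
\end{theorem}

\begin{proof}
In this proof, constants may depend on $\nu$ and $\delta$. Write $s=\theta d/\sqrt N$. By \eqref{eq:y}, $\|y\|_*\lesssim(1+\theta)d/\sqrt N$. Apply the second part of Lemma \ref{lem:clip} in the direction of $\hM^{-1}u$. As $N\ge d^2$, w.h.p.
\[
\ip{y,\hM^{-1}u}\ge s/3-C\sqrt{d/N}.
\]
Since $\ip{v,u}=\ip{y,\hM^{-1}u}/\|y\|_*$, there is a constant $C'\ge1$ such that $\theta\ge C'd^{-1/6}$ implies $\rho\gtrsim\theta/(1+\theta)\gtrsim d^{-1/6}$.

Suppose $s\le1$, so that $\Lambda\lesssim1$. If $\theta<C'd^{-1/6}$, then $\Delta\le s\lesssim d^{5/6}/\sqrt N$. Otherwise $\Delta\le r/\rho^2\lesssim d^{5/6}/\sqrt N$. Now suppose $s>1$. Then $\theta\ge\sqrt N/d\ge C'$, so $\rho\gtrsim1$ and $\Lambda\Delta\lesssim L\sqrt{d/N}$. In all cases $\mathcal R\lesssim J/\sqrt n$.

By Lemma \ref{lem:cov} and Chebyshev's inequality, w.h.p.\ $D\le(d+O(1))/\sqrt{n_0}$. Since $n_0\ge(1-\nu)n$ and $(1-\nu)^{-1/2}\le1+\nu$, Lemmas \ref{lem:cov} and \ref{lem:param} complete the proof.
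\end{proof}

\section{Extension to very small failure probabilities}\label{sec:conf}
The partial trace in step 2 has error of order $\sqrt{d(d+\ell)/N}$, which is too large when $\ell\gg d$. In that range we estimate the $d\times d^2$ unfolding of the third moment, after downweighting a few samples. Let
\[
k=d^2+\ell,\qquad R=\sqrt{N/k}\ge1,
\]
and identify $d\times d$ matrices with vectors in $\R^{d^2}$.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 2.} \emph{Input:} $Z_1,\dots,Z_N$, $\hM$ and $\delta$.
\begin{enumerate}\setlength{\itemsep}{1pt}
\item Let $Y_i=\hM^{-1/2}Z_i\in\R^d$ and $F_i=Y_iY_i^\top-I\in\R^{d^2}$.
\item Find $\omega\in[0,1]^N$ that minimizes, up to additive error $N$,
\[\textstyle\obj(\omega)=\big\|\sum_i\omega_iF_iF_i^\top\big\|+R^2\sum_i(1-\omega_i).\]
\item Let $\widehat U=\frac1N\sum_i\omega_iY_iF_i^\top$. Find a unit vector $\tilde v$ with $\|\widehat U^\top\tilde v\|\ge0.9\|\widehat U\|$.
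\item Return $v=\hM^{-1/2}\tilde v$.
\end{enumerate}
\end{minipage}}
\end{center}

Step 2 is a semidefinite program, so the runtime is polynomial. An affine change of coordinates multiplies all $Y_i$ by the same orthogonal matrix, which preserves the valid choices of $\omega$ and rotates those of $\tilde v$. Our analysis covers all valid choices. We may thus keep the coordinates and assumptions of Section \ref{sec:main}.

\begin{lemma}\label{lem:sdp}
If $s\ge C_*\sqrt{(d^2+L\ell)/N}$, then w.h.p.\ Algorithm 2 returns $v$ with $|\ip{v,u}|\ge1/2$.
\end{lemma}

\begin{proof}
Let $\tilde u=\hM^{-1/2}u$ and $U=\E[YF^\top]$. By Lemma \ref{lem:quad}, $U$ maps $B$ to $s(\tilde u^\top B\tilde u)\tilde u/\sqrt6$. So $U$ has rank one, its left singular vector is $\tilde u/\|\tilde u\|$, and $\|U\|\ge s/3$. We will show that w.h.p.
\begin{equation}\label{eq:unfold}
\|\widehat U-U\|\lesssim\sqrt{(k+L\ell)/N}.
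\end{equation}
For large $C_*$ this is at most $\|U\|/10$. Then $\|U^\top\tilde v\|\ge0.7\|U\|$, and $|\ip{v,u}|=|\ip{\tilde v,\tilde u}|\ge0.7\|\tilde u\|\ge1/2$.

\textbf{Step 1: Three concentration bounds.}
Fix $1/4$-nets of the unit spheres of $\R^d$ and $\R^{d^2}$. There are $e^{O(k)}$ pairs $(h,B)$ of net points. For such a pair, put
\[
x=\ip{h,Y},\qquad f=\ip{B,F},\qquad\Psi=x^2+|f|,\qquad K=R^{2/3}.
\]
With $B'=\hM^{-1/2}B\hM^{-1/2}$ we have $f=Z^\top B'Z-\tr B'+\ip{B,\hM^{-1}-I}$. By Lemma \ref{lem:quad}, therefore, $\Psi\le C\zeta^2+\Gamma$ for some $\Gamma\ge0$ with $\|\Gamma\|_{\psi_1}\lesssim1$. In particular, each fixed moment of $\Psi$ is $O(1)$. Call $i$ \emph{good} for this pair if $\Psi_i\le K$, and \emph{bad} otherwise. We claim that w.h.p., for all pairs,
\begin{equation}\label{eq:three}
\sum_{\text{good}}\Psi_i^2\lesssim N,\qquad
\Big|\frac1N\sum_{\text{good}}x_if_i-\E[xf]\Big|\lesssim\frac1R,\qquad
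\sum_{\text{bad}}\Psi_i\lesssim k+L\ell .
\end{equation}
The first two follow from Fact \ref{f:bern} with $t=Ck$ and a union bound. In the first, the summands are at most $K^2\le R^2$. In the second, $|x_if_i|\le\Psi_i^{3/2}\le R$, and the bias from dropping the bad indices is at most $\E\Psi^3/R$.

For the third, consider any $A\ge0$ with $\E A^8\lesssim1$ and $\E e^{A/\sigma}\le2$. Let $A'=A\,\mathbf 1[A>K/2]$, so that $\E A'^2\lesssim K^{-6}$. By $e^x\le1+xe^x$ and Cauchy--Schwarz,
\[
\E e^{A'/(2\sigma)}\le1+\frac{\E[A'e^{A/(2\sigma)}]}{2\sigma}\le1+\frac{C}{\sigma K^3}.
\]
Since $N/K^3=k$, Markov's inequality gives $\sum_iA_i'\lesssim k+\sigma t$ with probability $1-e^{-t}$. Apply this once to $A=C\zeta^2$, with $\sigma=O(L)$ and $t=C\ell$. Apply it to $A=\Gamma$ for every pair, with $\sigma=O(1)$ and $t=Ck$. For a bad index, the larger of $C\zeta_i^2$ and $\Gamma_i$ is at least $\Psi_i/2>K/2$. This proves the third bound.

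\textbf{Step 2: The optimum is $O(N)$.}
Let $\hub(t)=t^2$ for $|t|\le R$, and $\hub(t)=2R|t|-R^2$ otherwise. This function is convex and satisfies
\[
\min\{t^2,R^2\}\le\hub(t)\le\min\{t^2,2R|t|\},\qquad\hub(\beta t)\le\max\{1,\beta^2\}\hub(t).
\]
For $B$ in the net, \eqref{eq:three} gives $\sum_i\hub(\ip{B,F_i})\lesssim N+R(k+L\ell)\lesssim N$. Here we used $Rk=\sqrt{Nk}$ and $RL\ell\le L\sqrt{N\ell}\le N$. By convexity and Fact \ref{f:net}, the same bound holds on the unit ball. Hence, for every $B$,
\[
\sum_i\hub(\ip{B,F_i})\lesssim N(1+\|B\|_F^2).
\]
By the minimax theorem,
\[
\min_\omega\obj(\omega)=\max_{P\succeq0,\ \tr P=1}\ \sum_i\min\{F_i^\top PF_i,\ R^2\}.
\]
Fix $P$ and draw $B\sim\cN(0,P)$. Then $\ip{B,F_i}^2\ge F_i^\top PF_i$ with probability at least $1/4$. So the sum is at most $4\,\E_B\sum_i\hub(\ip{B,F_i})\lesssim N$. The computed weights therefore satisfy
\begin{equation}\label{eq:weights}
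\Big\|\sum_i\omega_iF_iF_i^\top\Big\|\lesssim N,\qquad\sum_i(1-\omega_i)\lesssim k .
\end{equation}

\textbf{Step 3: The weighted estimate is accurate.}
For a pair of net points,
\[
h^\top(\widehat U-U)B=\Big(\frac1N\sum_{\text{good}}x_if_i-\E[xf]\Big)-\frac1N\sum_{\text{good}}(1-\omega_i)x_if_i+\frac1N\sum_{\text{bad}}\omega_ix_if_i .
\]
The first term is $O(1/R)$ by \eqref{eq:three}. The second is $O(Rk/N)=O(1/R)$ by \eqref{eq:weights}. By Cauchy--Schwarz, \eqref{eq:three} and \eqref{eq:weights}, the third is at most
\[
\Big(\frac1N\sum_{\text{bad}}\Psi_i\Big)^{1/2}\Big(\frac1N\sum_i\omega_if_i^2\Big)^{1/2}\lesssim\sqrt{\frac{k+L\ell}N}
\]
in absolute value. Fact \ref{f:net} now yields \eqref{eq:unfold}.
\end{proof}

\section{A matching lower bound}\label{sec:lower}
\begin{theorem}[Lower bound in Theorem \ref{thm:intro}]\label{thm:lower}
Let $d\ge1$, $\alpha\in(0,1)$, $0<\eps\le1/2000$, $0<\delta\le1/8$ and $H=\{x_1\ge0\}$. Consider an estimator that receives $n$ samples from a Gaussian truncated to $H$. Suppose that, for every Gaussian giving $H$ mass at least $\alpha$, it outputs a distribution within TV-distance $\eps$ of that Gaussian with probability at least $1-\delta$. Then $n\gtrsim(d^2+dL^2+L^3\ell)/\eps^2$.
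\end{theorem}

We use a standard reduction to testing.

\begin{lemma}\label{lem:test}
Let $(Q_x)$ be Gaussians indexed by the unit ball of $\R^p$, $p\ge1$, each giving $H$ mass at least $\alpha$. Let $P_x$ be the truncation of $Q_x$ to $H$. Suppose that $\mathrm{KL}(P_x\|P_{x'})\le\mathcal K$ for all $x,x'$, and that $\TV(Q_x,Q_{x'})>2\eps$ whenever $\|x-x'\|\ge1/2$. Then every estimator as in Theorem \ref{thm:lower} has $n\gtrsim(p+\ell)/\mathcal K$.
\end{lemma}

\begin{proof}
A maximal $1/2$-separated subset of the ball has at least $2^p$ points. The estimator identifies each of them with probability $1-\delta$. For two of the points, the Bretagnolle--Huber inequality gives $2\delta\ge\frac12e^{-n\mathcal K}$, so $n\mathcal K\ge\ell/3\ge\log2$. Fano's inequality gives $(1-\delta)p\log2\le n\mathcal K+\log2\le2n\mathcal K$. See \cite[Chapter 2]{Tsy09} for both inequalities.
\end{proof}

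\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\gamma=\Phi^{-1}(\alpha)$ and $\theta=1000\eps\le1/2$. Write a point as $(X_1,X')\in\R\times\R^{d-1}$. We apply Lemma \ref{lem:test} to four families. Unless stated otherwise, $X'$ is standard Gaussian and independent of $X_1$. The TV lower bounds come from Fact \ref{f:tv}, applied to a suitable projection, and they concern indices at distance at least $1/2$. We also use that, in a one-parameter exponential family, the KL-divergence is at most half the squared parameter difference times the largest variance of the sufficient statistic between the two parameters.

\textbf{Family 1: the covariance ($d\ge2$).}
Let $X_1\sim\cN(\gamma,1)$ and $X'\sim\cN(0,I+\theta B)$, where $B$ is symmetric with $\|B\|_F\le1$. Truncation does not affect $X'$, so $\mathcal K\lesssim\theta^2$. The TV-distances are at least $\theta/300>2\eps$. Hence $n\gtrsim d^2/\eps^2$.

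\textbf{Family 2: a shift.}
Let $X_1\sim\cN(\gamma+\theta(1+x),1)$ for $x\in[-1,1]$. The mass of $H$ is at least $\alpha$. Since $\kappa_2\le1$, we can take $\mathcal K=2\theta^2$. The TV-distances are at least $\theta/10$. Hence $n\gtrsim\ell/\eps^2$.

These two families prove the theorem when $\gamma\ge-1$, because then $L\lesssim1$. From now on let $\gamma=-t<-1$. The Mills ratio bound gives $L\lesssim t^2$. Let $V_h$, for $h\ge0$, have density proportional to $e^{-tv-(1+h)v^2/2}$ on $[0,\infty)$. It is stochastically dominated by an exponential variable of rate $t$. Thus $\E V_h^2\le2/t^2$ and $\E V_h^4\le24/t^4$.

\textbf{Family 3: a regression slope ($d\ge2$).}
For $x$ in the unit ball of $\R^{d-1}$, let $X_1\sim\cN(-t,1)$ and $X'=(\theta/t)X_1x+G$, where $G$ is an independent standard Gaussian. After truncation $X_1$ is distributed as $V_0$, so
\[
\mathrm{KL}(P_x\|P_{x'})=\frac{\theta^2}{2t^2}\|x-x'\|^2\,\E V_0^2\le\frac{4\theta^2}{t^4}.
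\]
Before truncation, $X'$ has mean $-\theta x$ and covariance at most $2I$. Projecting onto $x-x'$ shows that the TV-distances are at least $\theta/15$. Hence $n\gtrsim dt^4/\eps^2\gtrsim dL^2/\eps^2$.

\textbf{Family 4: the curvature.}
For $x\in[-1,1]$, let $h=\theta(1+x)/t\in[0,1]$ and
\[
X_1\sim\cN\Big(-\frac t{1+h},\ \frac1{1+h}\Big).
\]
The mass of $H$ is $\Phi(-t/\sqrt{1+h})\ge\alpha$. After truncation $X_1$ is distributed as $V_h$. These laws form an exponential family in $h$ with statistic $-v^2/2$, so
\[
\mathrm{KL}(P_x\|P_{x'})\le\frac{(h-h')^2}2\cdot\frac6{t^4}\le\frac{12\theta^2}{t^6}.
\]
Before truncation, the means differ by at least $t|h-h'|/4\ge\theta/8$, and the variances are at most $1$. So the TV-distances are at least $\theta/40$. Hence $n\gtrsim t^6\ell/\eps^2\gtrsim L^3\ell/\eps^2$.

For $d\ge2$, Families 1, 3 and 4 give the three terms of the bound. For $d=1$, the term $L^3\ell$ dominates the other two.
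\end{proof}

\appendix
\section{Deferred proofs}\label{app}
\begin{proof}[Proof of Lemma \ref{lem:clip}]
Let $\bar q$ be $q$ clipped to $[-Q,Q]$, and fix a unit vector $h$. For $j\ge2$, Cauchy--Schwarz gives
\[
\E|\bar q\ip{h,Y}|^j\le Q^{j-2}(\E q^4)^{1/2}(\E\ip{h,Y}^{2j})^{1/2}\le j!\,(C\sigma)^2(CQ)^{j-2}.
\]
For $t\lesssim p+\ell$ we have $Qt/N\lesssim\sigma\sqrt{t/N}$. By Fact \ref{f:bern}, the average of $\bar q_i\ip{h,Y_i}$ is then within $O(\sigma\sqrt{t/N})$ of its mean, with probability $1-2e^{-t}$. The bias is at most
\[
\E|(q-\bar q)\ip{h,Y}|\le Q^{-2}\,\E[|q|^3|\ip{h,Y}|]\lesssim\sigma(p+\ell)/N .
\]
The choice $t=C\ell$ proves the second claim. The choice $t=C(p+\ell)$ and a union bound over a net prove the first.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
Let $r_0=\sqrt{(d+\ell)/n_0}$ and $\Pi=I-uu^\top$. We have
\[
\hM-I=(S-\Pi)+\beta uu^\top+ug^\top+gu^\top-\hat m\hat m^\top,\qquad
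\beta=\frac1{n_0}\sum_i\xi_i^2-1,\quad g=\frac1{n_0}\sum_i\xi_iG_i .
\]
The variables $\ip{h,X}$, $\ip{h,G}\ip{h',G}$ and $\ip{B,GG^\top-\Pi}$ have $\psi_1$-norm $O(1)$ when $\|h\|=\|h'\|=\|B\|_F=1$. So Facts \ref{f:bern} and \ref{f:net} give, w.h.p.,
\[
\|\hat m\|\lesssim r_0,\qquad\|S-\Pi\|\lesssim r_0,\qquad D\lesssim\sqrt{(d^2+\ell)/n_0}.
\]
By \eqref{eq:tails} and $\Lambda\lesssim L$, for $j\ge2$,
\[
\E\xi^{2j}\le(\E\xi^8)^{1/2}(\E\xi^{4(j-2)})^{1/2}\lesssim j!\,(CL)^{j-2}.
\]
Hence w.h.p.\ $|\beta|\lesssim\sqrt{\ell/n_0}+L\ell/n_0\lesssim\sqrt{\ell/n_0}$. Given the $\xi_i$, the vector $g$ is Gaussian with covariance $(1+\beta)\Pi/n_0$, so w.h.p.\ $\|g\|\lesssim r_0$. Thus $\|(\hM-I)-(S-\Pi)\|_F\lesssim r_0$, which proves the high-probability claims.

Finally, $\E D^2=\E\|GG^\top-\Pi\|_F^2/n_0=d(d-1)/n_0$. For $d\ge2$ let $B=(S-\Pi)/D$; for $d=1$ we have $D=0$. The gradient of $D$ with respect to $G_i$ is $2BG_i/n_0$. So the full gradient has squared norm $4\tr(BSB)/n_0\le4\|S\|/n_0$. Since $\E\|S\|\le1+\E D\le2$, the Gaussian Poincar\'e inequality gives $\operatorname{Var}D\le8/n_0$.
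\end{proof}

\end{document}
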